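\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pbm}[theorem]{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\title{Arrangements, multiderivations, and stability}
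\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every complex multiarrangement in dimension at least three, we
decide whether the sheaf of multiderivations becomes slope stable when
the multiplicity is multiplied by a large integer. It does if and only
if the multiplicity is balanced and is not the weight of a Dunkl system.
This condition depends only on the intersection lattice and the
multiplicity. For hyperplanes in general position we find all the
multiplicities with stable sheaf, which answers a question of Yoshinaga.
\end{abstract}

\maketitle

\section{Introduction}

A small example shows the phenomena studied here. Let $\A$ consist of the
six planes $x_i=x_j$ in $\bC^4/\bC(1,1,1,1)$, and give them
multiplicities $m_{ij}$ with sum $|m|$. The polynomial vector fields
$\theta$ with $\theta(x_i-x_j)\in(x_i-x_j)^{m_{ij}}$ form a graded module
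$D(\A,m)$. It defines a rank three bundle $\tD(\A,m)$ on $\bP^2$.
\begin{itemize}
\item[(i)] If $3m_{12}\geq|m|$, or if $3(m_{12}+m_{13}+m_{23})\geq2|m|$,
the bundle is not stable. The vector fields parallel to $\{x_1=x_2\}$, or
to $\{x_1=x_2=x_3\}$, form a subsheaf whose slope is too large.
\item[(ii)] If $m$ is a positive constant, no inequality of this kind
holds. The bundle is still not stable, because it splits by Terao's
theorem on Coxeter multiarrangements \cite{ter}.
\item[(iii)] If $m_{12}=m_{34}=3k$ and the other multiplicities are $2k$,
we shall see that the bundle is stable for large $k$.
\end{itemize}
Case (i) is linear algebra. Case (ii) comes with a flat connection, the
Dunkl connection of the reflection group. We prove that, for an arbitrary
arrangement, linear subspaces and Dunkl connections are the only
obstructions to stability which persist at large multiplicities.

Let $\A$ be a central arrangement of $n$ hyperplanes in $V=\bC^\ell$, and
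let $m=(m_H)\in\bZ_{\geq0}^\A$. For a subspace $W\subset V$ put
$m(W)=\sum_{H\supset W}m_H$. Let $L_2(\A)$ be the set of intersections of
codimension two. For $X\in L_2(\A)$ put
$\varepsilon_X=\max\{m(X)/2,\ \max_{H\supset X}m_H\}$. Define
\begin{align}
\rho(m)&=\min_{0\neq W\neq V}
\Big(\frac{\codim W}{\ell}\,|m|-m(W)\Big),\label{eq:rho}\\
q(m)&=2\ell\sum_{X\in L_2(\A)}\varepsilon_X\,(m(X)-\varepsilon_X)
-(\ell-1)|m|^2.\label{eq:q}
\end{align}
The minimum is attained at an intersection of hyperplanes of $\A$, so
both functions are determined by the intersection lattice $L(\A)$. We
call $m$ {\em balanced} if $\rho(m)>0$. Dunkl multiplicities are defined
in \S\ref{subsec:dunkl}. Stability always means slope stability.

\begin{theorem}\label{thm:main}
Let $\ell\geq3$. The following conditions are equivalent.
\begin{itemize}
\item[(1)] $\tD(\A,km)$ is stable for some integer $k\geq1$.
\item[(2)] $\tD(\A,km)$ is stable for all large $k$.
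\item[(3)] For each irreducible representation of $GL(V)$, the reflexive
sheaf associated with it and $\tD(\A,km)$ is stable for all large $k$.
\item[(4)] $m$ is balanced and is not a Dunkl multiplicity.
\item[(5)] $\rho(m)>0$ and $q(m)>0$.
\end{itemize}
In particular, these conditions depend only on $L(\A)$ and $m$.
\end{theorem}

Yoshinaga \cite[\S2.4]{yos} asked whether $\tD(\A,m)$ is stable when $\A$
is generic and $\ell=3$. For generic arrangements we do not need to
enlarge the multiplicity.

\begin{theorem}\label{thm:generic}
Let $n\geq\ell\geq3$. Suppose that any $\ell$ hyperplanes of $\A$ are
independent and that all $m_H\geq1$. Then $\tD(\A,m)$ is stable if and
only if
$$
\max_H m_H<\frac{|m|}{\ell}<|m|-n+1.
$$
\end{theorem}

Earlier results on stability mostly concern simple arrangements. The
logarithmic bundle of a generic arrangement with $n>\ell$ is stable
\cite{bosp,dk}, and criteria for other arrangements are given in
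\cite{sch,dol}. For simple arrangements neither stability \cite{dp} nor
semistability \cite{aas} is determined by the lattice. For
multiarrangements with $\ell=2$ the sheaf splits, and the difference of
the exponents is studied in \cite{wy,abe}.

The work closest to ours is that of de Borbon and Panov \cite{bp1,bp2}.
They attach a stable parabolic bundle on a blow-up of $\bP^{\ell-1}$ to a
suitably weighted arrangement. They show that the Hirzebruch quadratic
form has constant sign on balanced weights and vanishes exactly at Dunkl
weights. Our $q$ is a piecewise quadratic variant of their form. Their
parabolic bundle is stable in the Dunkl case too, whereas $\tD(\A,m)$ is
not. The main new step here is to show that a single subsheaf of
$\tD(\A,m)$ of nearly maximal slope, of any intermediate rank, forces
$\rho(m)$ or $q(m)$ to be small.

In \S\ref{sec:ag} we set up the sheaves, differentiate their subsheaves,
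and compute the discriminant. In \S\ref{sec:dunkl} we discuss balanced
and Dunkl multiplicities. Theorem \ref{thm:main} is proved in
\S\ref{sec:stab}, in a quantitative form. In \S\ref{sec:appl} we derive
some consequences and prove Theorem \ref{thm:generic}.

\section{Algebraic geometry of multiderivations}\label{sec:ag}

\subsection{Sheaves of multiderivations}

Let $S=\bC[x_1,\dots,x_\ell]$ be the coordinate ring of $V$, and let $K$
be its field of fractions. Fix an equation $\alpha_H$ for each $H\in\A$
and put $Q=\prod_H\alpha_H$. Following Ziegler \cite{zie}, set
$$
D(\A,m)=\{\theta\in\Der_S=V\otimes S\mid
\theta(\alpha_H)\in(\alpha_H^{m_H})\text{ for all }H\in\A\},
$$
graded by the degree of the coefficients. The sheaf $\E=\tD(\A,m)$ on
$\bP^{\ell-1}$ is reflexive of rank $\ell$, so it is locally free outside
a set of codimension at least three. It equals $V\otimes\calO$ away from
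the hyperplanes.

Let $U$ be a rational representation of $GL(V)$ on which each scalar $s$
acts as $s^d$. We say that $U$ has {\em degree} $d$. Let $\E_U$ be the
reflexive extension of the bundle associated with $\E$ and $U$. Thus
$\E_V=\E$. Sections of the twists of $\E_U$ are homogeneous elements of
$U\otimes K$.

For $H\in\A$, choose a projection $\pi\in\gl(V)$ with kernel $H$, and let
$U_j$ be its eigenspace in $U$ for the eigenvalue $j\in\bZ$. Near a point
which lies on $H$ and on no other hyperplane,
\begin{equation}\label{eq:local}
\E_U=\bigoplus_j a^{jm_H}\,U_j\otimes\calO,
\end{equation}
where $a$ is a local equation of $H$. The filtration
$F^H_j=\bigoplus_{i\leq j}U_i$ is preserved by the stabilizer of $H$, so
it does not depend on $\pi$. The trace of $\pi$ on $U$ is
$d\dim U/\ell$. Hence $\E_U$ has slope $\mu=-d|m|/\ell$.

When working with $\E_U$, we define the {\em defect} of a coherent sheaf
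$\F$ by
$$
\delta(\F)=\mu\rk\F-\deg\F.
$$
It is additive in exact sequences, it does not increase under
saturation, and $\delta(\E_U)=0$. The sheaf $\E_U$ is stable if and only
if $\delta(\F)>0$ for all subsheaves with $0<\rk\F<\dim U$.

For $\F\subset\E_U$, let $\F_K\subset U\otimes K$ be the $K$-span of the
sections of its twists. For a complex subspace $R\subset U$, let
$\E_U[R]$ be the saturated subsheaf with $\E_U[R]_K=R\otimes K$. We call
such subsheaves {\em constant}. Using (\ref{eq:local}) and a basis
adapted to both $R$ and $F^H_\bullet$, we obtain
\begin{equation}\label{eq:const}
\delta(\E_U[R])=\sum_Hm_H\Big(\lambda_H(R)-\frac{d\dim R}{\ell}\Big),
\quad
\lambda_H(R)=\sum_jj\dim\frac{R\cap F_j^H}{R\cap F_{j-1}^H}.
\end{equation}
In particular, for $W\subset V$,
\begin{equation}\label{eq:constV}
\delta(\E[W])=\frac{\codim W}{\ell}\,|m|-m(W).
\end{equation}

\subsection{Differentiating subsheaves}

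Let $\xi_i=Q\,\partial/\partial x_i$ act on $U\otimes K$ through the
second factor. By (\ref{eq:local}), it sends local sections of $\E_U(j)$
to local sections of $\E_U(j+n-1)$. A {\em word} is a composition of some
of the $\xi_i$. For a word $w$, the Leibniz rule shows that
$w(fu)-fw(u)$ is a $K$-linear combination of elements $w'(u)$ with $w'$
shorter than $w$. For a $K$-subspace $L\subset U\otimes K$, let $L^{(k)}$
be the $K$-span of the sets $w(L)$ with $w$ of length at most $k$. Put
$N=\dim U$.

\begin{lem}\label{lem:flat}
If $L^{(1)}=L$, then $L=R\otimes K$ for a subspace $R\subset U$. For every
$L$, the space $L^{(N-1)}$ has this form.
\end{lem}

\begin{proof}
Take a basis of $L$ in reduced row echelon form. The derivative of a
basis vector has zero entries in all pivot positions. If it belongs to
$L$, it is therefore zero. This proves the first assertion. For the
second, the chain $L\subset L^{(1)}\subset\cdots$ increases strictly
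until it becomes stationary.
\end{proof}

The next lemma is the usual way of bounding slopes with a connection. For
$\ell=2$, a sharper bound is due to Abe \cite{abe}.

\begin{lem}\label{lem:gap}
Suppose that all constant subsheaves of $\E_U$ have non-negative defect.
Then consecutive Harder--Narasimhan slopes of $\E_U$ differ by at most
$n-1$. Consequently $\delta(\F)\geq-N^2n$ for every $\F\subset\E_U$.
\end{lem}

\begin{proof}
A non-zero proper step $\G$ of the Harder--Narasimhan filtration has
negative defect, so it is not constant. By Lemma \ref{lem:flat}, some
$\xi_i$ induces a non-zero $\calO$-linear map $\G\to(\E_U/\G)(n-1)$. Hence
$\mu_{\min}(\G)\leq\mu_{\max}(\E_U/\G)+n-1$. It follows that
$\mu_{\max}(\E_U)\leq\mu+Nn$, which gives the last assertion.
\end{proof}

\subsection{The discriminant}

Let $\ell\geq3$, and let $\Pi\subset\bP^{\ell-1}$ be a general plane. The
sheaf $\E$ is locally free near $\Pi$. Put
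$\Delta(\E)=2\ell c_2(\E|_\Pi)-(\ell-1)c_1(\E|_\Pi)^2\in\bZ$.

\begin{prop}\label{prop:disc}
$q(m)-\ell n^4\leq\Delta(\E)\leq q(m)$.
\end{prop}

\begin{proof}
For $X\in L_2(\A)$, the hyperplanes containing $X$ form a
multiarrangement in the two-dimensional space $V/X$. It is free, with
exponents $e_X\leq e'_X$ of sum $m(X)$. We first check that
\begin{equation}\label{eq:c2}
c_2(\E|_\Pi)=\sum_Xe_Xe_X',
\end{equation}
which is the Chern class version of the local--global formula of
\cite{atw}. There is an exact sequence
$$
0\to\E|_\Pi\to V\otimes\calO_\Pi\to
\bigoplus_H\calO_\Pi/(\alpha_H^{m_H})\to\bigoplus_XT_X\to0,
$$
where $T_X$ is supported at the point $\bP(X)\cap\Pi$. The corresponding
sequence of graded modules on $V/X$ shows that $T_X$ has length
$$
\lim_{t\to1}\frac{\sum_{H\supset X}(1-t^{m_H})-2+t^{e_X}+t^{e_X'}}{(1-t)^2}
=\sum_{\{H,H'\}:\,H\cap H'=X}m_Hm_{H'}-e_Xe_X'.
$$
Since $c_1=-|m|$ and
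$\frac12c_1^2-c_2=\frac12\sum_Hm_H^2+\sum_X\operatorname{length}T_X$, we
obtain (\ref{eq:c2}).

Suppose that $m_H>m(X)/2$ for some $H\supset X$. A multiderivation on
$V/X$ of degree less than $m_H$ kills $\alpha_H$. Those which kill
$\alpha_H$ are the multiples of one element of degree $m(X)-m_H$. Thus
$e'_X=m_H=\varepsilon_X$. If there is no such $H$, then
$\varepsilon_X=m(X)/2$, and (\ref{eq:constV}) and Lemma \ref{lem:gap} for
$V/X$ give $e_X'-e_X<n$. In both cases
$0\leq\varepsilon_X(m(X)-\varepsilon_X)-e_Xe_X'\leq n^2/4$. Summing over
the at most $n^2/2$ elements of $L_2(\A)$ finishes the proof.
\end{proof}

\section{Balanced and Dunkl multiarrangements}\label{sec:dunkl}

\subsection{Dunkl multiplicities}\label{subsec:dunkl}

The inequality $\rho(m)>0$ is Mumford's criterion for the stability of
the points $[\alpha_H]\in\bP(V^*)$, each repeated $m_H$ times
\cite[Ch.~3]{mfk}. By the Kempf--Ness theorem \cite{kn}, a balanced $m$
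therefore admits a Hermitian metric on $V$ with
\begin{equation}\label{eq:frame}
\sum_Hm_H\pi_H=\frac{|m|}{\ell}\id_V.
\end{equation}
Here $\pi_H=u_Hu_H^*$ is the orthogonal projection onto the line spanned
by a unit normal vector $u_H$ of $H$. For $X\in L_2(\A)$ put
$A_X=\sum_{H\supset X}m_H\pi_H$.

\begin{defn}
A balanced multiplicity $m$ is a {\em Dunkl multiplicity} if there is a
metric satisfying (\ref{eq:frame}) for which $[A_X,m_H\pi_H]=0$ whenever
$X\in L_2(\A)$ and $H\supset X$.
\end{defn}

These relations say that the connection
$d-\sum_Hm_H\pi_H\,d\alpha_H/\alpha_H$ is flat. It is then a Dunkl system
in the sense of Couwenberg, Heckman and Looijenga \cite{chl}. A constant
positive multiplicity on an irreducible Coxeter arrangement is an
example. The following proposition and the idea of its proof are, up to
our modification of the quadratic form, due to de Borbon and Panov.

\begin{prop}\cite{bp2}\label{prop:dunkl}
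If $m$ is balanced, then $q(m)\geq0$. Equality holds if and only if $m$ is
a Dunkl multiplicity.
\end{prop}

\begin{proof}
Discard the hyperplanes with $m_H=0$, and take any metric satisfying
(\ref{eq:frame}). Let $\nu_X$ be the largest eigenvalue of $A_X$. The
other eigenvalue on the plane $X^\perp$ is $m(X)-\nu_X$. Put
$\sigma(A)=\frac12((\tr A)^2-\tr A^2)$. Expanding
$\sigma(\sum_Hm_H\pi_H)$ gives a sum over pairs of distinct hyperplanes.
Grouping the pairs by their intersections, we get
$$
\frac{\ell-1}{2\ell}|m|^2=\sum_X\sigma(A_X)=\sum_X\nu_X(m(X)-\nu_X).
$$
We have $\nu_X\geq\varepsilon_X\geq m(X)/2$, and $t(m(X)-t)$ is strictly
decreasing for $t\geq m(X)/2$. So $q(m)\geq0$, with equality exactly when
$\nu_X=\varepsilon_X$ for all $X$.

The equality $\nu_X=m(X)/2$ says that $A_X$ is scalar on $X^\perp$. The
equality $\nu_X=\max_{H\supset X}m_H$ says that only two hyperplanes
contain $X$ and that their normals are orthogonal. One of these two
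conditions holds if and only if every $u_H$ with $H\supset X$ is an
eigenvector of $A_X$.
\end{proof}

\begin{example}
For the six planes of the introduction, put $s_1=m_{12}+m_{34}$,
$s_2=m_{13}+m_{24}$ and $s_3=m_{14}+m_{23}$. If the $m_{ij}$ satisfy all
triangle inequalities, then $q(m)=\frac12\sum_{i<j}(s_i-s_j)^2$. It equals
$0$ in case (ii) and $4k^2$ in case (iii).
\end{example}

\subsection{Constant subsheaves}

The metric also controls the constant subsheaves of every $\E_U$. The
first part of the following argument is modelled on the analytic proof
that tensor products of semistable filtered spaces are semistable
\cite{tot}.

\begin{prop}\label{prop:const}
Let $U$ be a representation of degree $d$. There is a constant $c>0$,
depending only on $\A$ and $U$, such that
$$
\delta(\E_U[R])\geq c\,\rho(m)
$$
for every balanced $m$ and every subspace $R\subset U$ which is not a
subrepresentation.
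\end{prop}

\begin{proof}
We first show that the defect is positive. Choose a metric satisfying
(\ref{eq:frame}), and a metric on $U$ invariant under the unitary group of
$V$. Let $P$ be the orthogonal projection of $U$ onto $R$. A unit vector
$u\in F_j^H$ satisfies $\langle\pi_Hu,u\rangle\leq j$, with equality only
if $\pi_Hu=ju$. Apply this to an orthonormal basis of $R$ adapted to
$R\cap F^H_\bullet$. We get $\tr(P\pi_H)\leq\lambda_H(R)$, with equality
only if $\pi_H$ preserves $R$. By (\ref{eq:frame}),
$$
\sum_Hm_H\tr(P\pi_H)=\frac{d|m|}{\ell}\dim R.
$$
Hence (\ref{eq:const}) is non-negative. It vanishes only if $R$ is
preserved by the complex Lie algebra $\mathfrak{l}$ generated by the
$\pi_H$ with $m_H>0$.

We claim that $\mathfrak{l}=\gl(V)$. Suppose that $\mathfrak{l}$ contains
$\gl(W)$, extended by zero on $W^\perp$, for some $0\neq W\neq V$. This
holds at the start with $W=\bC u_H$. If every $u_H$ with $m_H>0$ lay in
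$W$ or in $W^\perp$, then $m(W)+m(W^\perp)=|m|$, contrary to $\rho(m)>0$.
So one of them has non-zero components $u_1\in W$ and $u_2\in W^\perp$.
Decomposing its projection into eigenvectors of
$\operatorname{ad}(\id_W)$, we find $u_1u_2^*$ and $u_2u_1^*$ in
$\mathfrak{l}$. Together with $\gl(W)$, they generate
$\gl(W\oplus\bC u_2)$. The claim follows by induction, and so does the
positivity of the defect.

As $R$ varies, (\ref{eq:const}) gives only finitely many linear forms in
$m$. Let $\lambda$ be one which comes from a subspace that is not a
subrepresentation. The cone
$\{a\in\mathbb{R}_{\geq0}^\A\mid\rho(a)\geq0\}$ is a finite union of
rational polyhedral cones on which $\rho$ is linear. Choose finitely many
integral generators $a$ for each. If $\rho(a)>0$, we have just seen that
$\lambda(a)>0$. If $\rho(a)=0$, then $ja+m$ is balanced for all integers
$j\geq0$, so $\lambda(a)\geq0$. Thus $\lambda\geq c\rho$ on all the
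generators for some $c>0$, and hence on the whole cone.
\end{proof}

\section{Stability of $\tD(\A,m)$}\label{sec:stab}

Theorem \ref{thm:main} will follow from an estimate which is uniform in
$m$.

\begin{theorem}\label{thm:est}
Let $\ell\geq3$, and let $U$ be an irreducible representation of $GL(V)$.
There is a constant $C>0$, depending only on $\A$ and $U$, such that
$$
\delta(\F)\geq\frac1C\min\Big\{\rho(m),\frac{q(m)}{|m|}\Big\}-C
$$
for every balanced $m$ and every subsheaf $\F\subset\E_U$ with
$0<\rk\F<\dim U$.
\end{theorem}

The proof has three steps. A subsheaf of small defect produces a
non-scalar endomorphism of small degree. The derivatives of this
endomorphism span a whole subrepresentation of $\End U$. Finally, so many
sections of small degree can exist only if the discriminant is small.

\subsection{From a subsheaf to an endomorphism}

Put $N=\dim U$ and $\kappa=2N+1$.

\begin{prop}\label{prop:endo}
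Let $T\geq N^2n$ be an integer. Suppose that every non-zero proper
constant subsheaf of $\E_U$ has defect greater than $\kappa^NT$, and that
some subsheaf of rank strictly between $0$ and $N$ has defect at most
$T$. Then there is a homomorphism $\varphi:\E_U\to\E_U(\kappa^NT)$ whose
generic rank is neither $0$ nor $N$.
\end{prop}

\begin{proof}
Let $r\geq1$ be the least integer for which there is a subsheaf
$\F\subset\E_U$ of rank $r$ with $\delta(\F)\leq\kappa^{N-r}T$. Then $r<N$,
and we may take $\F$ saturated. Put $t=\kappa^{N-r}T$ and $L=\F_K$. We
have $2Nt\leq\kappa^NT$. The choice of $r$ and Lemma \ref{lem:gap} give
two facts.
\begin{itemize}
\item[(a)] A non-zero subsheaf of $\E_U$ of rank less than $r$ has defect
greater than $\kappa t$.
\item[(b)] Every subsheaf of $\E_U$ has defect at least $-t$.
\end{itemize}
We construct saturated subsheaves $\F=\F_1\subset\F_2\subset\cdots$ with
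$$
\rk\F_j=jr,\qquad\delta(\F_j)\leq2jt,\qquad(\F_j)_K\subset L^{(N-1)}.
$$
Suppose that $\F_j\neq\E_U$ has been constructed. Then $j<N$ and
$\delta(\F_j)\leq\kappa^NT$, so $\F_j$ is not constant. By Lemma
\ref{lem:flat}, $(\F_j)_K\neq L^{(N-1)}$. Choose a shortest word $w$ with
$w(L)\not\subset(\F_j)_K$. Its length is less than $N$. All shorter words
send $L$ into $(\F_j)_K$, so $w$ induces a non-zero $\calO$-linear map
$$
\psi_j:\F(-a_j)\longrightarrow\E_U/\F_j,\qquad0\leq a_j\leq Nn.
$$
Note that $\delta(\F(-a_j))=\delta(\F)+ra_j\leq2t$.

We claim that $\psi_j$ is injective. Applying (b) to the inverse image of
$\operatorname{Im}\psi_j$ in $\E_U$ gives
$\delta(\operatorname{Im}\psi_j)\geq-(2j+1)t$. Write the kernel of
$\psi_j$ as $\G(-a_j)$ with $\G\subset\F$. Then $\rk\G<r$ and
$$
\delta(\G)\leq\delta(\G(-a_j))\leq2t+(2j+1)t\leq\kappa t.
$$
By (a), $\G=0$. Let $\F_{j+1}$ be the saturation of the inverse image of
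$\operatorname{Im}\psi_j$. It has the three required properties.

The process ends with $\F_s=\E_U$ for some $2\leq s\leq N$. The last map
$\psi=\psi_{s-1}$ is an injection between torsion-free sheaves of rank
$r$. Put $a=a_{s-1}$. The determinant of $\psi$ is a non-zero form of
degree
$$
e=\delta(\F(-a))-\delta(\E_U/\F_{s-1})
=\delta(\F(-a))+\delta(\F_{s-1})\leq2st\leq\kappa^NT.
$$
Outside a set of codimension at least two these sheaves are locally
free, and the adjugate of $\psi$ gives a map
$$
\E_U\to\E_U/\F_{s-1}\to\F(e-a)\subset\E_U(e-a)
$$
of generic rank $r$. It extends to $\bP^{\ell-1}$ because $\E_U$ is
reflexive. Multiplying it by a non-zero form of degree $\kappa^NT-e+a$
gives $\varphi$.
\end{proof}

\subsection{From sections to the discriminant}

\begin{prop}\label{prop:vol}
Let $\ell\geq3$, and let $R$ be a non-trivial representation of degree
$0$ and dimension $r$. There is a constant $C_R$ with the following
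property. If $T\geq0$ and there is an injection
$\calO(-T)^{\oplus r}\to\E_R$, then $\Delta(\E)\leq C_R\,T|m|$.
\end{prop}

\begin{proof}
Let $b\geq1$ be an integer which bounds the absolute values of the
eigenvalues of a rank one projection acting on $R$. Put $M=b|m|$. For
$H\in\A$ and $u\in R_j$ as in (\ref{eq:local}), the element
$$
\alpha_H^{jm_H}\prod_{H'\neq H}\alpha_{H'}^{bm_{H'}}\cdot u
$$
is a global section of $\E_R(i)$ for some $i\leq M$. By (\ref{eq:local}),
$\E_R(M)$ is therefore generated by global sections at every point which
lies on at most one hyperplane. So the bundle $\G=\E_R(M)|_\Pi$ is
globally generated outside a finite set. Its restriction to any curve is
generically generated, and hence $\G$ is nef.

For a nef bundle $\G$ of rank $r$ on a surface, asymptotic Riemann--Roch
on $\bP(\G)$ \cite[Cor.~1.4.41]{laz} gives
\begin{equation}\label{eq:rr}
h^0(\operatorname{Sym}^k\G)=
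\frac{c_1(\G)^2-c_2(\G)}{(r+1)!}\,k^{r+1}+O(k^r).
\end{equation}
In our case $c_1(\E_R)=0$, so
$$
c_1(\G)^2-c_2(\G)=\binom{r+1}{2}M^2-c_2(\E_R|_\Pi).
$$
Since $\Pi$ is general, $\G$ contains $\calO_\Pi(M-T)^{\oplus r}$. If
$T\leq M$, comparing (\ref{eq:rr}) for the two bundles gives
$c_1(\G)^2-c_2(\G)\geq\binom{r+1}{2}(M-T)^2$. If $T>M$, we only use
$c_1(\G)^2-c_2(\G)\geq0$. In both cases
\begin{equation}\label{eq:c2bound}
c_2(\E_R|_\Pi)\leq r(r+1)TM.
\end{equation}

The invariant quadratic form $x\mapsto\tr_R(x^2)$ on $\gl(V)$ factors
through the simple Lie algebra $\gl(V)/\bC\id$. It therefore equals
$2\gamma(\ell\tr x^2-(\tr x)^2)$ for some $\gamma$. Evaluating at real
diagonal $x$ shows that $\gamma>0$, because $R$ is non-trivial.
Substituting the Chern roots of $\E|_\Pi$ for the eigenvalues of $x$ gives
$c_2(\E_R|_\Pi)=\gamma\Delta(\E)$. By (\ref{eq:c2bound}) we may take
$C_R=r(r+1)b/\gamma$.
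\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Let $U'\subset\End U$ be the space of trace-free endomorphisms. It has
degree $0$, and by Schur's lemma it has no non-zero invariant vector. Let
$c$ be a constant for which Proposition \ref{prop:const} holds for both
$U$ and $U'$. Put
$$
T=\max\{N^2n,\lceil\delta(\F)\rceil\},\qquad T'=2\kappa^NT.
$$
Since $U$ is irreducible, all non-zero proper constant subsheaves of
$\E_U$ have defect at least $c\rho(m)>0$. Lemma \ref{lem:gap} then gives
$T\leq\delta(\F)+2N^2n+1$. So it is enough to bound $\rho(m)$ or
$q(m)/|m|$ by a constant multiple of $T$. We may thus assume that
\begin{equation}\label{eq:deep}
c\,\rho(m)>N^2T'.
\end{equation}

Now Proposition \ref{prop:endo} applies. The map $\varphi$ is not scalar,
so its trace-free part $\varphi_0$ is a non-zero section of
$\E_{U'}(\kappa^NT)$. By Lemma \ref{lem:flat}, the elements
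$w(\varphi_0)$, with $w$ of length less than $N^2$, span $R\otimes K$ for
a subspace $0\neq R\subset U'$. They are global sections of twists of
$\E_{U'}$, of degree at most $\kappa^NT+N^2n\leq T'$. Choosing a basis
among them, we get an injection
$$
\calO(-T')^{\oplus\dim R}\longrightarrow\E_{U'}[R].
$$
The slope of $\E_{U'}$ is $0$, so the defect of $\E_{U'}[R]$ in $\E_{U'}$
is at most $N^2T'$. By (\ref{eq:deep}) and Proposition \ref{prop:const},
$R$ is a subrepresentation. It is non-trivial, and $\E_{U'}[R]=\E_R$.
Propositions \ref{prop:disc} and \ref{prop:vol} give
$$
q(m)\leq C_R\,T'|m|+\ell n^4.
$$
There are only finitely many isomorphism classes of subrepresentations
of $U'$, so this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (4) and (5) are equivalent by Proposition \ref{prop:dunkl}.
Since $\rho(km)=k\rho(m)$ and $q(km)=k^2q(m)$, Theorem \ref{thm:est} shows
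that (5) implies (3). Clearly (3) implies (2), and (2) implies (1).

Suppose that $\E=\tD(\A,km)$ is stable. Then $\rho(m)>0$ by
(\ref{eq:constV}). A stable reflexive sheaf satisfies $\Delta\geq0$, and
equality holds only if it is locally free and projectively flat
\cite[Cor.~3]{basi}. As $\bP^{\ell-1}$ is simply connected, equality would
give $\E\cong\calO(j)^{\oplus\ell}$, which is not stable. Hence
$k^2q(m)\geq\Delta(\E)>0$ by Proposition \ref{prop:disc}, and (5) holds.
\end{proof}

\section{Applications and generic arrangements}\label{sec:appl}

\subsection{Consequences of the estimate}

We keep the assumption $\ell\geq3$.

\begin{corollary}
For every $\A$, the proportion of multiplicities $m\in\{0,\dots,M\}^\A$
for which the equivalence
$$
\tD(\A,m)\text{ is stable}\Longleftrightarrow m\text{ is balanced}
$$
holds tends to $1$ as $M\to\infty$.
\end{corollary}

\begin{proof}
The implication from left to right always holds. The positive orthant is
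a finite union of polyhedral cones on which $q$ is a polynomial. On each
of them, the coefficient of $m_Hm_{H'}$ for $H\neq H'$ is $2$, $2-\ell$ or
$2-2\ell$, so it is not zero. Hence $\{q=0\}$ has measure zero. Up to a
set of arbitrarily small volume, the convex set
$\{\rho>0\}\cap[0,1]^\A$ is thus filled by finitely many closed cubes on
which $\rho$ and $q$ are positive. By Theorem \ref{thm:est}, for large $M$
the sheaf is stable whenever $m/M$ lies in one of these cubes.
\end{proof}

For an irreducible Coxeter arrangement with constant multiplicity $2k$,
all the exponents equal $|m|/\ell$ \cite{ter}. The next statement shows
that, for a balanced multiplicity, even one derivation of about this
degree for every $k$ requires a Dunkl connection.

\begin{corollary}
If $m$ is balanced and not Dunkl, there is an $\epsilon>0$ such that, for
large $k$, every non-zero homogeneous element of $D(\A,km)$ has degree at
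least $(1/\ell+\epsilon)k|m|$.
\end{corollary}

\begin{proof}
An element of degree $r$ spans a subsheaf $\calO(-r)$ of defect
$r-k|m|/\ell$. Apply Theorem \ref{thm:est}.
\end{proof}

We also obtain stable sheaves from simple arrangements. Write $\theta_E$
for the Euler vector field, and $D_0(\B)$ for the quotient of $D(\B)$ by
the multiples of $\theta_E$.

\begin{corollary}
Let $m$ be balanced and not Dunkl. There is a $k_0$ with the following
property. Take any affine arrangement in $V$ consisting of $km_H$
distinct translates of each $H\in\A$, with $k\geq k_0$, and let $\B$ be
its cone. Then the sheaf $\widetilde{D_0}(\B)$ on $\bP^\ell$ is stable.
\end{corollary}

\begin{proof}
Let $H_\infty$ be the hyperplane at infinity. Ziegler's restriction
\cite{zie} is an injection
$\widetilde{D_0}(\B)|_{H_\infty}\to\tD(\A,km)$ between sheaves of rank
$\ell$ and degree $-k|m|$. A saturated subsheaf of $\widetilde{D_0}(\B)$
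has torsion-free quotient. It therefore restricts to a subsheaf of
$\tD(\A,km)$ with the same rank and degree. Now use Theorem
\ref{thm:main}.
\end{proof}

\subsection{Generic arrangements}

In this subsection $\A=\{H_1,\dots,H_n\}$ is {\em generic}, which means
that any set of at most $\ell$ of the equations $\alpha_i$ is
independent. If $\ell\geq3$, the $n-1$ hyperplanes $H_j\cap H_i$ form a
generic arrangement in $H_i$, and we give them the multiplicities $m_j$.
If $m_i\geq1$, each $\theta\in D(\A,m)$ restricts to a multiderivation
$\theta|_{H_i}$ of this multiarrangement.

Call a derivation {\em radial} if it is a polynomial multiple of
$\theta_E$, or equivalently if $\theta\wedge\theta_E=0$. If all
$m_i\geq1$, the least degree of a non-zero radial element of $D(\A,m)$ is
$|m|-n+1$. The following bound is well known (cf.~\cite{yuz}).

\begin{lem}\label{lem:simple}
Let $\ell\geq2$. A non-radial homogeneous $\theta\in D(\A,1)$ has degree
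at least $n-\ell+1$.
\end{lem}

\begin{proof}
Suppose that all $\theta|_{H_i}$ are radial, which is automatic for
$\ell=2$ if we use the condition $\theta\wedge\theta_E=0$. Then $Q$
divides $\theta\wedge\theta_E$, and $\deg\theta\geq n-1$. Otherwise apply
induction on $\ell$ to a non-radial restriction.
\end{proof}

\begin{lem}\label{lem:radial}
Let $\ell\geq3$, and let $\theta\in D(\A,m)$ be homogeneous of degree $r$.
Suppose that there is a real number $t>0$ with
$$
r\leq t,\qquad m_i<t\text{ for all }i,\qquad r+(\ell-1)t\leq|m|.
$$
Then $\theta$ is radial.
\end{lem}

\begin{proof}
Take a counterexample with $\ell$ minimal, and then with $r$ minimal.
Discard the hyperplanes with $m_i=0$. The inequalities give $n\geq\ell$,
and Lemma \ref{lem:simple} gives $r\geq n-\ell+1\geq1$. If $\alpha_i$
divided $\theta$, then $\theta/\alpha_i$ would be a counterexample with
$m_i$ and $r$ lowered by one. So $\theta|_{H_i}\neq0$ for all $i$. The
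total multiplicity on $H_i$ is
$$
|m|-m_i>r+(\ell-2)t\geq(\ell-1)r.
$$
If $\theta|_{H_i}$ were radial, we would have
$$
r\geq|m|-m_i-n+2\geq(\ell-1)r+3-(r+\ell-1),
$$
that is, $(\ell-3)(r-1)+1\leq0$. Hence no $\theta|_{H_i}$ is radial. For
$\ell\geq4$ this contradicts the minimality of $\ell$.

So $\ell=3$. We have $|m|\geq3r$, $r\geq n-2$, and
\begin{equation}\label{eq:pair}
|m|-m_i-m_j>r\qquad(i\neq j).
\end{equation}
If $n=3$, then (\ref{eq:pair}) says that all multiplicities exceed $r$,
which forces $\theta=0$. Thus $n\geq4$.

{\em Case 1: $r=n-2$.} By (\ref{eq:pair}), outside any two hyperplanes
there is one of multiplicity at least two. So there are three such
hyperplanes. Take their equations as coordinates $x,y,z$, and write
$$
\theta=x^2f\,\partial_x+y^2g\,\partial_y+z^2h\,\partial_z,\qquad Q=xyzP.
$$
On $z=0$, the form $x\theta(y)-y\theta(x)$ is non-zero, has degree $n-1$,
and is divisible by $xyP$. The same holds for the other two coordinates.
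So there are non-zero constants $c_1,c_2,c_3$ with
\begin{align*}
zh-yg&=c_1P\quad\text{on }x=0,\\
xf-zh&=c_2P\quad\text{on }y=0,\\
yg-xf&=c_3P\quad\text{on }z=0.
\end{align*}
By genericity $P$ does not vanish at the three coordinate points.
Evaluating there gives $c_2=-c_3$, $c_3=-c_1$ and $c_1=-c_2$, a
contradiction.

{\em Case 2: $r\geq n-1$.} Fix $i$, choose coordinates with
$H_i=\{z=0\}$, and write $\theta=f\partial_x+g\partial_y+h\partial_z$. If
$\theta|_{H_i}$ had constant direction, it would be divisible by
$\alpha_j^{m_j}$ for all $j\neq i$ with at most one exception. This
contradicts (\ref{eq:pair}). So the Wronskian of $f|_{H_i}$ and
$g|_{H_i}$ is not zero. Setting $z=0$ in the coefficients of
$f\,dg-g\,df$, but keeping $dz$, gives
$$
\omega=J(x,y)\,(x\,dy-y\,dx)+J'(x,y)\,dz,\qquad J\neq0,\quad\deg J=2r-2.
$$
For $j\neq i$ write $\alpha_j=ax+by+cz$. Choose $a',b'$ with $ab'-a'b=1$,
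and put $p=af+bg$ and $p'=a'f+b'g$. Then
\begin{equation}\label{eq:wr}
f\,dg-g\,df=p\,dp'-p'\,dp,\qquad p+ch\in(\alpha_j^{m_j}).
\end{equation}
Since $h=0$ on $H_i$, the form $J$ is divisible by
$G=\prod_{j\neq i}\alpha_j^{m_j-1}|_{H_i}$. Therefore
$$
w_i:=\deg(J/G)=2r-|m|+m_i+n-3\geq0.
$$
As $|m|\geq3r$, this gives $m_i\geq r-n+3\geq2$. So $z^2$ divides $h$, and
all coefficients of $dh$ vanish on $H_i$. Now (\ref{eq:wr}) shows that
$\omega/G$ has polynomial coefficients of degree $w_i+1$, and that its
value at each point of $H_i\cap H_j$ is a multiple of $d\alpha_j$.

If $w_i=0$, then $\omega/G$ is a linear map $H_i\to V^*$. It is injective
because $J/G$ is a non-zero constant. Its two-dimensional image would
contain the $n-1\geq3$ forms $\alpha_j$ with $j\neq i$, contrary to
genericity. Thus $w_i\geq1$ for all $i$. Summing over $i$ gives
$$
(n-1)|m|\leq n(2r+n-4).
$$
With $|m|\geq3r$ this becomes $(n-3)r\leq n(n-4)$, which is impossible for
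$r\geq n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The first inequality is necessary by (\ref{eq:constV}) with $W=H_i$. The
second is necessary because there is a radial element of degree
$|m|-n+1$.

Assume both inequalities, and let $\F\subset\E$ be saturated with
$0<\rk\F<\ell$. If $\F$ has rank one, then $\F\cong\calO(-r)$ is spanned by
a derivation of degree $r$. If $r\leq|m|/\ell$, this derivation is radial
by Lemma \ref{lem:radial} with $t=|m|/\ell$. Then
$r\geq|m|-n+1>|m|/\ell$, a contradiction. So $\delta(\F)>0$.

For the other ranks we use the method of Bohnhorst and Spindler
\cite{bosp}. Embed $V$ in $\bC^n$ by $(\alpha_1,\dots,\alpha_n)$. The map
$$
\bigoplus_i\calO(-m_i)\longrightarrow(\bC^n/V)\otimes\calO,\qquad
(f_i)\longmapsto(\alpha_i^{m_i}f_i),
$$
has kernel $\E$. It is surjective because the $\alpha_i$ which vanish at
a given point are independent. Dualizing gives an exact sequence of
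bundles $0\to\mathcal{T}\to\G\to\E^\vee\to0$, with $\mathcal{T}$ trivial
and $\G=\bigoplus_i\calO(m_i)$. Hence $\bigwedge^k\E^\vee$ has a
resolution whose $j$-th term is
$\operatorname{Sym}^j\mathcal{T}\otimes\bigwedge^{k-j}\G$, for
$0\leq j\leq k$. Sums of line bundles on $\bP^{\ell-1}$ have no cohomology
in degrees $1,\dots,\ell-2$. So for $k\leq\ell-2$, every section of a twist
of $\bigwedge^k\E^\vee$ lifts to the same twist of $\bigwedge^k\G$.

Suppose that $\E/\F$ has rank $k$, with $1\leq k\leq\ell-2$, and degree
$-e$. Its determinant gives a non-zero section of
$(\bigwedge^k\E^\vee)(-e)$. Therefore $e\leq k\max_im_i<k|m|/\ell$, and
$\delta(\F)=k|m|/\ell-e>0$.
\end{proof}

\section{Concluding remarks and open problems}

Terao's problem, whether freeness is determined by the intersection
lattice \cite[\S5]{yos}, is not settled here. Tsujie \cite{tsu} has given
a negative answer over $\mathbb{F}_{121}$, and the problem over $\bC$
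remains open. Theorem \ref{thm:main} gives a positive answer to the
corresponding question for stability at large multiplicities. The
examples of \cite{dp,aas} suggest that small multiplicities may behave
differently.

\begin{pbm}
Is the stability of $\tD(\A,m)$ itself determined by $L(\A)$ and $m$? Can
the threshold for $k$ in Theorem \ref{thm:main} (2) be bounded in terms of
$\ell$ alone?
\end{pbm}

For generic arrangements, Theorem \ref{thm:generic} shows that $k=2$ is
enough. The next question asks whether the estimate in Theorem
\ref{thm:est} can be improved near the Dunkl multiplicities.

\begin{pbm}
Can $q(m)/|m|$ be replaced by $\sqrt{q(m)}$ in Theorem \ref{thm:est}?
\end{pbm}

When $\rho(m)<0$, the sheaf $\tD(\A,km)$ is destabilized by constant
subsheaves, but these need not give its whole Harder--Narasimhan
filtration.

\begin{pbm}
Describe the Harder--Narasimhan filtration of $\tD(\A,km)$ for arbitrary
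$m$ and large $k$.
\end{pbm}

\end{document}
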